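\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\eps}{\varepsilon}

\title{Sharp uniform scaling limits for\\ weakly pinned Gaussian random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider the $\delta$-pinned Gaussian field on a lattice cylinder
of size $N$ when the partly flat profile minimizes the rate functional,
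including the critical case of two minimizers. For all $d\ge2$ and all pinning
strengths, we prove convergence to this profile in the uniform norm and find
the exact rate. In lattice units, the largest deviation is
$\sqrt{2dg\log N}+O(1)$ for $d\ge3$, where $g$ is the variance of the free
field, and $\sqrt{2/\pi}\,\log N+O(\log\log N)$ for $d=2$. We also obtain the
optimal rate in every $L^p$. Bolthausen, Chiyonobu and Funaki had proved
convergence in $L^1$ for $d\ge3$ and strong pinning.
\end{abstract}

\section{Introduction and main result}

A Gaussian interface which is attracted to height $0$ and lifted at both ends
of a cylinder can either stay away from $0$, or descend and lie flat between
two contact lines. We show that the second shape appears whenever its
macroscopic energy does not exceed that of the first. We also show that,
although the contact lines are free to move, the field follows this shape as
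closely as a free field follows its mean.

\subsection{The pinned field}

The setting is that of \cite{BCF}. Let $d\ge2$, $\T=(\Z/N\Z)^{d-1}$ and
$D_N=\{0,\dots,N\}\times\T$. The first coordinate of a site $x$ is written
$x_1$. For $a,b,\eps>0$ we impose $\phi_x=aN$ on $\{x_1=0\}$ and $\phi_x=bN$
on $\{x_1=N\}$, and consider the probability measure
\begin{equation}\label{eq:model}
\mu_N^{aN,bN}(d\phi)=\frac{e^{-H(\phi)}}{Z_N(aN,bN)}
\prod_{0<x_1<N}\big(d\phi_x+\eps\delta_0(d\phi_x)\big),\qquad
H(\phi)=\frac12\sum_{\langle x,x'\rangle}(\phi_x-\phi_{x'})^2 .
\end{equation}
The sum runs over unordered nearest neighbor bonds. For a finite set $V$,
$Z_V$ denotes the partition function with boundary condition $0$. A superscript
$0$ on a partition function means that $\eps$ is replaced by $0$. With
$Q_r=\{1,\dots,r\}^d$, the limits
\[
q=\lim_{r\to\infty}r^{-d}\log Z_{Q_r},\qquad
q^0=\lim_{r\to\infty}r^{-d}\log Z^0_{Q_r}
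\]
exist, and $\xi=q-q^0$ is positive for every $\eps>0$; see \cite{Fu,BCF}.
We put $u=\sqrt{2\xi}$.

\subsection{Scaling and the two candidates}

On $D=[0,1]\times(\R/\Z)^{d-1}$, let $h^N$ be the step function equal to
$\phi_x/N$ on the cell of side $1/N$ centered at $x/N$. Its large deviations
are described by the functional
\[
\Sigma(h)=\frac12\int_D|\nabla h|^2-\xi\,|\{h=0\}| .
\]
By \cite[Lemma 1.1]{BCF}, the only possible minimizers under our boundary
condition are
\[
\bar h(\tau)=a+(b-a)\tau_1,\qquad
\hat h(\tau)=(a-u\tau_1)_++\big(b-u(1-\tau_1)\big)_+,\qquad\tau\in D,
\]
the second being a candidate when $a+b<u$. In that case
$\Sigma(\bar h)=(a-b)^2/2$ and $\Sigma(\hat h)=u(a+b)-\xi$. Hence $\hat h$ is a
minimizer exactly when
\begin{equation}\label{eq:range}
\sqrt a+\sqrt b\le\sqrt u .
\end{equation}
Equality is the critical case, in which $\bar h$ is a minimizer too.

\subsection{Main result}

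Let $\Delta f(x)=\sum_{x'\sim x}(f(x')-f(x))$. For $d\ge3$, let
$G=(-\Delta)^{-1}$ on $\Z^d$ and $g=G(0,0)$. Set
\[
(M_N,\,e_N,\,\sigma_N)=
\begin{cases}
\big(\sqrt{2dg\log N},\ 1,\ 1\big),& d\ge3,\\[1mm]
\big(\sqrt{2/\pi}\,\log N,\ \log\log N,\ \sqrt{\log N}\big),& d=2.
\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d\ge2$ and $\eps>0$, and let $a,b>0$ satisfy \eqref{eq:range}. There are
constants $C,c>0$ such that the following hold.\\
{\rm(1)} We have
\[
\lim_{N\to\infty}\mu_N^{aN,bN}\Big(\big|\,N\|h^N-\hat h\|_{L^\infty(D)}-M_N\big|
\le Ce_N\Big)=1 .
\]
{\rm(2)} For every $1\le p<\infty$, the laws of
$N\sigma_N^{-1}\|h^N-\hat h\|_{L^p(D)}$ are tight in $(0,\infty)$.\\
{\rm(3)} If $d\ge3$, then for all $x\in D_N$ and $r\ge0$,
\[
\mu_N^{aN,bN}\big(|\phi_x-N\hat h(x/N)|\ge r\big)\le Ce^{-cr^2}+Ce^{-N^c}.
\]
\end{theorem}

\begin{remark}
The theorem also controls the zero set of $\phi$. With probability tending to
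one, no pinned site lies farther than $CM_N$ from $\{x:\hat h(x/N)=0\}$. For
$d\ge3$, a given site at distance $r$ from this set is pinned with probability
at most $Ce^{-cr^2}+Ce^{-N^c}$.
\end{remark}

The critical case was treated for $d=1$ in \cite{BFO,FO}. The closest earlier
result is that of Bolthausen, Chiyonobu and Funaki \cite{BCF}. They proved that
$\|h^N-\hat h\|_{L^1(D)}\le N^{-\alpha}$ with high probability for some
$\alpha>0$, provided that $d\ge3$ and $\eps$ is large, and conjectured that
these two conditions can be dropped. Theorem \ref{thm:main} contains this
conjecture, but its main point is the norm and the rate. A spike of macroscopic
height costs an energy of order $N^2/\sigma_N^2$ only, so estimates at speed
$N^d$, such as the coarse graining of \cite{BI,BCF}, do not see the uniform
norm. It is even suggested in \cite[Section 1.5]{BCF} that concentration fails
in this norm. Part (1) shows that it holds.

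\subsection{Outline of the proof}

There are three main estimates. The first is the lower bound
\begin{equation}\label{eq:lower}
Z_N(aN,bN)\ge e^{cN^{d-1}}Z^0_N(aN,bN),
\end{equation}
which says that the field has a pinned site with overwhelming probability. A
chessboard argument shows that one pinned site already forces the pinned set to
be roughly where $\hat h$ vanishes. The two ends of the cylinder then decouple,
and we may take the right boundary height to be $0$.

The second estimate is a quantitative form of Young's relation. With
$c_0=\frac12\min(a,u-a)$,
\begin{equation}\label{eq:young}
\Big|N^{1-d}\frac{\partial}{\partial s}\log Z_N(s,0)+u\Big|\le\frac CN
\qquad\text{for }|s-aN|\le c_0N .
\end{equation}
It fixes the mean position of the contact line up to $O(1)$ lattice units.

The third is a Gaussian domination bound. Let $E$ denote expectation for the
boundary heights $aN$ and $0$, and let $\phi^*(x)=aN-ux_1$. For suitable
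regions $U$ and sources $J$,
\begin{equation}\label{eq:GD}
E\big[e^{\langle J,\phi-\phi^*\rangle};\ \text{no site of $U^\circ$ is pinned}\big]
\le\exp\Big(\frac12\langle J,\Gamma_UJ\rangle+C\|J\|_1\Big).
\end{equation}
Here $\Gamma_U$ is the Green's function of $U$ with a Dirichlet condition on the
left and a Neumann condition on the right; see Proposition \ref{prop:GD}.

Chessboard estimates and Gaussian domination go back to \cite{FSS,FILS}, and
reflection positivity was applied to pinning and wetting in \cite{BB,Ve}. Our
measure has this property only in the periodic directions. The role of
\eqref{eq:young} is to make up for the missing direction.

Section 2 collects general tools, and Section 3 locates the pinned set roughly.
The bound \eqref{eq:lower} is proved in Section 4, the bounds \eqref{eq:young}
and \eqref{eq:GD} in Section 5, and Theorem \ref{thm:main} in Section 6.

\section{Correlation inequalities, partition functions and Green's functions}

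\subsection{Notation}

Throughout, $N$ is large and $n=N^{d-1}$. Constants $C,c>0$ may change from line
to line and do not depend on $N$. A quantity is \emph{negligible} if it is
$O(e^{-N^c})$, and $X\simeq X'$ means that $X/X'-1$ is negligible.

We use cylinders $\Lambda_L=\{0,\dots,L\}\times\T$ of any length, with interior
$\Lambda_L^\circ=\{0<x_1<L\}$. The set $\{j\}\times\T$ is \emph{layer} $j$, and
$\{0,\dots,L\}\times\{y\}$ is \emph{column} $y$. For boundary values
$\eta,\zeta\in\R^\T$, define $\mu_L^{\eta,\zeta}$ and $Z_L(\eta,\zeta)$ as in
\eqref{eq:model}, omitting the bonds inside the two boundary layers. The letters
$s,t$ denote constant boundary values, and $Z_L=Z_L(0,0)$. Then
\begin{equation}\label{eq:glue}
Z_{L+L'}(\eta,\zeta)=\int Z_L(\eta,\eta')Z_{L'}(\eta',\zeta)\,\nu(d\eta'),
\qquad Z^0_L(s,t)=Z_L^0\,e^{-n(s-t)^2/2L},
\end{equation}
where $\nu(d\eta)=\exp(-\frac12\sum_{\langle y,y'\rangle}(\eta_y-\eta_{y'})^2)
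\prod_y(d\eta_y+\eps\delta_0(d\eta_y))$.

Let $A=\{x\in\Lambda_L^\circ:\phi_x=0\}$ be the pinned set. Given $A$, the field
is Gaussian. Its covariance $G_A$ is the inverse of $-\Delta$ with Dirichlet
condition on $A$ and on the boundary. Thus $G_A(x,x)$ is the effective
resistance from $x$ to these sets, and is at most the graph distance to them.
Under $\mu_L^{s,t}$ the conditional mean is $m_A=s\alpha_A+t\beta_A$. Here
$\alpha_A$ and $\beta_A$ vanish on $A$, are harmonic on
$\Lambda_L^\circ\setminus A$, and have boundary values $(1,0)$ and $(0,1)$
respectively. We have
\begin{equation}\label{eq:expand}
Z_L(s,t)=\sum_A\eps^{|A|}Z^0_{\Lambda_L^\circ\setminus A}\,e^{-H(m_A)} .
\end{equation}
If $s,t\ge0$, then $m_A$ is nonnegative, subharmonic and decreasing in $A$.

\subsection{Correlation inequalities}

\begin{lemma}\label{lem:FKG}
{\rm(1)} The function $\log Z_L(\eta,\zeta)$ is supermodular, and
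$\mu_L^{\eta,\zeta}$ is stochastically increasing in $(\eta,\zeta)$.\\
{\rm(2)} If $s,t\ge0$, increasing functions of $A$ are positively correlated
under $\mu_L^{s,t}$.
\end{lemma}

\begin{proof}
We have $H(\phi\vee\phi')+H(\phi\wedge\phi')\le H(\phi)+H(\phi')$, and the
reference measure is a product. So (1) follows from the four functions and
Holley inequalities; see \cite{KR} for general product measures.

Assertion (2) is in \cite{BV} for $s=t=0$. In general we use the sign
decomposition, as in \cite{LO}. With respect to a product measure, the density
of $|\phi|$ is the partition function of an Ising model with plus boundary
condition and couplings $|\phi_x||\phi_{x'}|$. By Griffiths' inequalities, its
logarithm has nonnegative mixed second derivatives in the variables $|\phi_x|$.
Hence $|\phi|$ satisfies the FKG inequality, and $A$ is a decreasing function
of $|\phi|$.
\end{proof}

Next we state the chessboard estimate of \cite{FSS,FILS} in a form valid for all
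$N\ge3$. Given finite measures $\rho_y$ on $\R^m$, $y\in\T$, and a vector
$\theta_{yy'}=-\theta_{y'y}\in\R^m$ for each bond of $\T$, put
\[
\cZ(\rho,\theta)=\int\exp\Big(-\frac12\sum_{\langle y,y'\rangle}
|v_y-v_{y'}-\theta_{yy'}|^2\Big)\prod_y\rho_y(dv_y).
\]
Write $\cZ(\rho_y)$ for this integral when all the measures equal $\rho_y$ and
$\theta=0$.

\begin{lemma}\label{lem:chess}
We have $\cZ(\rho,\theta)\le\prod_y\cZ(\rho_y)^{1/n}$.
\end{lemma}

\begin{proof}
First let $\T$ be a cycle. In $L^2$ of the standard Gaussian measure on $\R^m$,
put $e_v(w)=e^{iv\cdot w}$. Then
$e^{-|v-v'-\theta|^2/2}=\langle e_{v'},S_\theta e_v\rangle$, where $S_\theta$ is
the unitary operator of multiplication by $e_{-\theta}$. The operators
$T_y=\int|e_v\rangle\langle e_v|\,\rho_y(dv)$ are positive and of trace class.
The integral $\cZ(\rho,\theta)$ is the trace of a product in which the $T_y$
alternate with unitaries. H\"older's inequality for Schatten norms bounds it by
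$\prod_y(\operatorname{Tr}T_y^N)^{1/N}$, as claimed.

In general, apply this in each periodic direction in turn, treating the
configuration on a hyperplane as one spin. Each step makes the data constant in
that direction and removes the shifts on the bonds parallel to it.
\end{proof}

Take for $v_y$ the field in column $y$. For any event $\mathcal B$ concerning one
column, and any function $\theta$ on the bonds in the periodic directions, we get
\begin{gather}
\mu_L^{s,t}(\mathcal B\text{ occurs in column }y)
\le\mu_L^{s,t}(\mathcal B\text{ occurs in all columns})^{1/n},\label{eq:chess}\\
E^{\mu_L^{s,t}}\exp\Big(\sum_e\theta_e\nabla_e\phi\Big)
\le\exp\Big(\frac12\sum_e\theta_e^2\Big).\label{eq:IR}
\end{gather}

\subsection{Partition functions}

For $\bp\in(2\pi/N)\Z^{d-1}\cap(-\pi,\pi]^{d-1}$, define
$\omega=\omega_\bp\ge0$ by $\cosh\omega=1+\sum_i(1-\cos\bp_i)$. Then
$\omega_\bp\asymp|\bp|$, and the eigenvalues of $-\Delta$ on $\T$ are
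$2\cosh\omega_\bp-2$. Diagonalizing in the periodic directions gives
\begin{equation}\label{eq:Z0}
\log Z_L^0=n(L-1)q_N^0-\frac12\sum_\bp\log\frac{1-e^{-2L\omega_\bp}}{1-e^{-2\omega_\bp}},
\qquad q_N^0=\frac12\log2\pi-\frac1{2n}\sum_\bp\omega_\bp ,
\end{equation}
where the fraction is $L$ for $\bp=0$. The number $q_N^0$ is a midpoint Riemann
sum for $q^0$. Since the Hessian of $\omega$ is $O(1/|\bp|)$,
\begin{equation}\label{eq:q0}
|q_N^0-q^0|\le CN^{-2}\log N .
\end{equation}

\begin{lemma}\label{lem:Z}
{\rm(1)} For $1\le L\le N$ we have $\log Z_L=nLq+O(n)$ and
$\log Z_L^0=nLq^0+O(n)$. Also $\log(Z_{Q_r}/Z^0_{Q_r})=\xi r^d+O(r^{d-1})$.\\
{\rm(2)} The limit $q_N=\lim_{L\to\infty}(nL)^{-1}\log Z_L$ exists, and
$q\le q_N\le q+C/N$.
\end{lemma}

\begin{proof}
Suppose that $x\in V$ has a neighbor outside $V$. For every pinned set not
containing $x$, the variance at $x$ lies in $[1/2d,1]$. Hence
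\[
\eps+\sqrt{\pi/d}\le Z_V/Z_{V\setminus\{x\}}\le\eps+\sqrt{2\pi},
\]
and this holds also for $\eps=0$. Removing hyperplanes site by site therefore
changes $\log Z_V$ by at most $C$ per site. Cut a very large cube in this way
into copies of a box $Q$ with sides $r_i-1$. This yields
\[
\Big|\log Z_Q-q\prod_ir_i\Big|\le C\prod_ir_i\sum_ir_i^{-1}.
\]
Cutting $\Lambda_L^\circ$ open into a box, we obtain
\begin{equation}\label{eq:ZL}
|\log Z_L-nLq|\le Cn(1+L/N),\qquad L\ge1 .
\end{equation}
The same bounds hold without pinning, and (1) follows.

The limit in (2) exists because $Z_{L+L'}\ge\eps^nZ_LZ_{L'}$, and
\eqref{eq:ZL} gives the upper bound. As a function of one period $N_i$ of the
torus, $Z_L$ has the form $\operatorname{Tr}T^{N_i}$ with $T\ge0$, so
$Z_L^{1/N_i}$ is nonincreasing in $N_i$. Thus $n^{-1}\log Z_L$ is nonincreasing
in $N$. Letting $N\to\infty$ in \eqref{eq:ZL} shows that it is at least $Lq-C$.
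Hence $q_N\ge q$.
\end{proof}

\subsection{Green's functions}

Let $G^{(L)}$ be the covariance $G_\emptyset$ on $\Lambda_L$, with $L\le2N$. Let
$x,x'$ lie in the same column at distance $r$. Diagonalizing again,
\begin{equation}\label{eq:green}
G^{(L)}(x,x')\le\frac Ln+\frac1n\sum_{\bp\ne0}\frac{e^{-r\omega_\bp}}{2\sinh\omega_\bp}
\le\begin{cases}
G(0,re_1)+CN^{-1}\log N,&d\ge3,\\[1mm]
\frac1{2\pi}\log\frac N{1+r}+C,&d=2,
\end{cases}
\end{equation}
where $e_1$ is the first unit vector. For $d\ge3$ the sum is a Riemann sum for
$G(0,re_1)$, and the gradient of the summand is $O(|\bp|^{-2})$ uniformly in
$r$. For $d=2$ we used $1/\sinh\omega_\bp=1/|\bp|+O(1)$. Recall also that
$G(0,re_1)\le C/r$.

The next inequality will show that the contact lines do not produce the largest
deviation.

\begin{lemma}\label{lem:g}
If $d\ge3$, then $g+G(0,e_1)<dg/(d-1)$.
\end{lemma}

\begin{proof}
Let $\langle\cdot\rangle$ be the average over $w\in(\R/2\pi\Z)^d$. Put
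$v_i=1-\cos w_i$ and $S=\sum_iv_i$, so that $2g=\langle1/S\rangle$. The vector
field $(\sin w_i/S)_i$ is $O(1/|w|)$, so its divergence has average $0$. This
reads
\[
2(d-2)g=1-\Big\langle S^{-2}\sum_iv_i^2\Big\rangle<1-\frac1d .
\]
Since $G(0,e_1)=g-1/2d$, this is equivalent to the claim.
\end{proof}

For $d=2$ we also need the following standard facts; see \cite{LL} for the
random walk estimates.
\begin{itemize}
\item[(P1)] The Dirichlet Green's function of a square of side $r$ equals
$\frac1{2\pi}\log r+O(1)$ on the diagonal at the center.
\item[(P2)] The effective resistance between two sites of a square of side
$r\ge2$, computed within the square, is at most $C\log r$. A simple random walk
started within distance $2r$ of a site hits it before moving a distance $8r$ with
probability at least $c/\log r$.
\item[(P3)] A walk started at distance $r$ from a lattice line first hits it at
lateral displacement $v$ with probability at most $Cr/(r^2+v^2)$.
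\end{itemize}

\section{Rough location of the pinned set}

Fix $\delta>0$. Call $(L,s,t)$ \emph{admissible} if $L\le N$, $s,t\ge0$ and
$s+t\le u(L-\delta N)$. All estimates in this section are uniform over admissible
triples.

A column is \emph{empty} if it has no pinned site. It is \emph{regular} if it is
not empty and
\begin{itemize}
\item its first and last pinned sites are within $N^{3/4}$ of the positions $s/u$
and $L-t/u$ respectively;
\item consecutive pinned sites are at distance at most $\sqrt N$.
\end{itemize}
The set $A$ is regular if all columns are regular.

\begin{proposition}\label{prop:rough}
For admissible $(L,s,t)$, the probability
$\mu_L^{s,t}(A\ne\emptyset,\ A\text{ is not regular})$ is negligible. If in
addition $t\le N^{3/4}$, then $\mu_L^{s,t}(A=\emptyset)$ is negligible.
\end{proposition}

\begin{proof}
Put $I(s,k)=(s-uk)^2/2k$. By Lemma \ref{lem:Z} and $\xi=u^2/2$,
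\begin{equation}\label{eq:dry}
n^{-1}\log Z_k^0(s,0)=qk-us-I(s,k)+O(1),\qquad1\le k\le N .
\end{equation}
Pinning the entire layers $\lfloor s/u\rfloor+1$ and $L-\lfloor t/u\rfloor-1$, we
get
\begin{equation}\label{eq:crude}
n^{-1}\log Z_L(s,t)\ge qL-u(s+t)-C .
\end{equation}
If $t\le N^{3/4}$, it follows that
$Z_L^0(s,t)/Z_L(s,t)\le\exp(-nI(s,L)+CnN^{3/4})$. Since $I(s,L)\ge cN$, this
proves the last assertion.

Consider the event that a given column has its first pinned site at $k$, its last
at $k'$, and two consecutive ones at $j<j'$. If this happens in all columns, the
layers $k,j,j',k'$ are fully pinned. The weight of such configurations is at most
\[
C^n\,Z_k^0(s,0)\,Z_{j-k}\,Z^0_{j'-j}\,Z_{k'-j'}\,Z^0_{L-k'}(0,t),
\qquad Z_0:=1 .
\]
By \eqref{eq:chess}, \eqref{eq:dry} and \eqref{eq:crude}, the event has
probability at most
\[
C\exp\big(-I(s,k)-I(t,L-k')-\xi(j'-j)\big).
\]
The same bound without the last term holds if only $k\le k'$ are prescribed. So,
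outside a negligible event, every column is empty or regular.

It remains to exclude that both kinds occur. In that case some empty column $y$
is adjacent to a regular column $y'$. The latter has a pinned site $(j,y')$ with
$j$ within $\sqrt N$ of the midpoint of $[s/u,L-t/u]$. By \eqref{eq:IR}, outside a
negligible event all gradients in the periodic directions are at most $\sqrt N$
in absolute value. Then $|\phi(j,y)|\le\sqrt N$.

Apply \eqref{eq:chess} to the event that column $y$ is empty and
$|\phi(j,y)|\le\sqrt N$. If this occurs in all columns, then $A=\emptyset$ and the
average over layer $j$ lies in $[-\sqrt N,\sqrt N]$. Without pinning, the layer
averages form a Gaussian bridge with step variance $1/n$. Hence $n^{-1}$ times
the logarithm of the weight is at most
\[
q^0L-\frac{s^2}{2j}-\frac{t^2}{2(L-j)}+C\sqrt N\le qL-u(s+t)-I(s,j)+C\sqrt N .
\]
As $I(s,j)\ge cN$, the event has probability at most $e^{-cN}$. A union bound over
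$j$ and $y$ finishes the proof.
\end{proof}

A regular set screens the two ends of the cylinder from each other.

\begin{lemma}\label{lem:screen}
Let $(L,s,t)$ be admissible.\\
{\rm(1)} If $A$ is regular, then $\alpha_A\le e^{-cN^{1/4}}$ on
$\{x_1\ge s/u+2N^{3/4}\}$, and $\beta_A\le e^{-cN^{1/4}}$ on
$\{x_1\le L-t/u-2N^{3/4}\}$.\\
{\rm(2)} If $\mu_L^{s,t}(A=\emptyset)$ is negligible, then
$Z_L(s,-t)\simeq Z_L(s,t)$, and the laws of $A$ under $\mu_L^{s,t}$ and
$\mu_L^{s,-t}$ are at negligible total variation distance.
\end{lemma}

\begin{proof}
(1) Let $\alpha_j\in\R^\T$ be the restriction of $\alpha_A$ to layer $j$, and put
$F_j=\sum_{i\ge j}\|\alpha_{i+1}-\alpha_i\|_2^2$. Note that
$F_0\le2H(\alpha_A)\le n$. Since $\alpha_A\Delta\alpha_A=0$ in $\Lambda_L^\circ$,
summation by parts over $\{x_1>j\}$ gives
\[
F_j\le\langle\alpha_j,\alpha_j-\alpha_{j+1}\rangle
\le\|\alpha_j\|_2\,(F_j-F_{j+1})^{1/2}.
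\]
If $N^{3/4}\le j-s/u\le2N^{3/4}$, each column has a pinned site in
$[j,j+\sqrt N]$, so $\|\alpha_j\|_2^2\le\sqrt NF_j$. Hence
$F_{j+1}\le(1-N^{-1/2})F_j$ for these $j$. This proves the bound on the last such
layer, and the maximum principle extends it to the right. The case of $\beta_A$ is
symmetric.

(2) Put $c_A=\sum_y\beta_A(1,y)\ge0$. Summation by parts gives
$H(s\alpha_A-t\beta_A)-H(s\alpha_A+t\beta_A)=2st\,c_A$. So replacing $t$ by $-t$
multiplies the weight of $A$ in \eqref{eq:expand} by $e^{-2st\,c_A}\le1$. For
regular $A$ this factor is $\simeq1$ by (1). Now apply Proposition
\ref{prop:rough}.
\end{proof}

\begin{lemma}\label{lem:ratio}
If $(L,s,0)$ is admissible, then $Z_{L+1}(s,0)\simeq e^{nq_N}Z_L(s,0)$.
\end{lemma}

\begin{proof}
Put $r=N^{3/4}$ and $S=s+r$. For $\|\eta\|_\infty\le S$ and
$\|\zeta\|_\infty\le r$, let
\[
\Phi(\eta,\zeta)=\log\frac{Z_L(\eta,\zeta)Z_L(-S,-r)}{Z_L(\eta,-r)Z_L(-S,\zeta)} .
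\]
By supermodularity and the symmetry $\phi\mapsto-\phi$,
\[
0\le\Phi(\eta,\zeta)\le\Phi(S,r)=2\log\frac{Z_L(S,r)}{Z_L(S,-r)} .
\]
The triple $(L,S,r)$ is admissible for $\delta/2$. So the right side is negligible
by Proposition \ref{prop:rough} and Lemma \ref{lem:screen}. Therefore, uniformly in
such $\eta$ and $\zeta$,
\begin{equation}\label{eq:rankone}
Z_L(\eta,\zeta)\simeq Z_L(\eta,0)Z_L(0,\zeta)/Z_L .
\end{equation}
We insert this into the following two instances of \eqref{eq:glue}, where $j\ge1$:
\begin{align*}
Z_{L+1}(s,0)&=\int Z_L(s,\zeta)Z_1(\zeta,0)\,\nu(d\zeta),\\
Z_{j+L+1}&=\iint Z_j(0,\eta)Z_L(\eta,\zeta)Z_1(\zeta,0)\,\nu(d\eta)\nu(d\zeta).
\end{align*}
Restricting these integrals to $\|\eta\|_\infty,\|\zeta\|_\infty\le r$ changes them
by a factor $\simeq1$, uniformly in $j$. Indeed, given $A$, each integration
variable has mean in $[0,u]$ and variance at most $L+1$. The same applies to the
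corresponding integrals for $Z_{L+1}$ and $Z_{j+L}$. We conclude that
\[
\frac{Z_{L+1}(s,0)}{Z_L(s,0)}\simeq\frac{Z_{L+1}}{Z_L}
\simeq\frac{Z_{j+L+1}}{Z_{j+L}}\qquad\text{uniformly in }j\ge1 .
\]
The Ces\`aro means in $j$ of the logarithm of the last ratio converge to $nq_N$.
\end{proof}

From now on $\delta$ is a sufficiently small constant depending on $a,b,u$.

\section{Proof of the lower bound \eqref{eq:lower}}

Put $s=aN$, $t=bN$ and $L=\lceil(s+t)/u\rceil$, so that $cN\le L<N$. The idea is to
compare the two contact lines with a single profile of slope about $-u$ which
crosses height $0$.

By \eqref{eq:expand}, the ratio $R_L(s)=Z_L(s,0)/Z_L$ is the expectation of
$e^{-s^2H(\alpha_A)}$ under $\mu_L^{0,0}$. This is a decreasing function of $A$.
The same ratio is obtained under $\mu_N^{0,0}$ by conditioning on layer $L$ being
fully pinned. So Lemma \ref{lem:FKG}(2) gives $R_L(s)\le R_N(s)$. Supermodularity
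gives
\[
Z_N(s,t)Z_N\ge Z_N(s,0)Z_N(0,t),\qquad Z_L(s,0)Z_L(0,-t)\ge Z_L(s,-t)Z_L .
\]
Together these yield
\begin{equation}\label{eq:cross}
Z_N(s,t)\ge Z_NR_N(s)R_N(t)\ge Z_NR_L(s)R_L(t)\ge\frac{Z_N}{Z_L}\,Z_L(s,-t).
\end{equation}

We claim that for some $c_1>0$,
\begin{equation}\label{eq:gain}
Z_L(s,-t)\ge e^{c_1n}Z_L^0(s,-t).
\end{equation}
The quotient $Z_L(s,-t)/Z_L^0(s,-t)$ equals $\sum_B\eps^{|B|}f_B(0)$, where $f_B$ is
the density of $(\phi_x)_{x\in B}$ without pinning. Choose an interior layer on
which the mean $m$ of the unpinned field satisfies $|m|\le u$. Order this layer
along a Hamiltonian path, and cut the path into $\lfloor n/w\rfloor$ blocks of $w$
consecutive sites and a remainder. We keep only the sets $B$ consisting of one site
from each block.

The determinant of the covariance on $B$ is a product of successive conditional
variances. The first is at most $N$ and the others are at most $2w$. The exponent in
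$f_B(0)$ is minus the least energy of a function equal to $m$ on $B$ and to $0$ on the
boundary. This energy is at most $H(m1_B)\le du^2|B|$. Hence
\[
\sum_B\eps^{|B|}f_B(0)\ge N^{-1/2}
\Big(\frac{w\,\eps\,e^{-du^2}}{\sqrt{4\pi w}}\Big)^{\lfloor n/w\rfloor},
\]
and a large constant $w$ gives \eqref{eq:gain}.

Lemmas \ref{lem:ratio} and \ref{lem:Z}(2) give
$\log(Z_N/Z_L)\ge n(N-L)q-o(1)$. By \eqref{eq:Z0} and \eqref{eq:q0},
$\log(Z_N^0/Z_L^0)\le n(N-L)q^0+o(n)$. Thus \eqref{eq:cross} and \eqref{eq:gain}
imply
\begin{align*}
\frac1n\log\frac{Z_N(s,t)}{Z_N^0(s,t)}
&\ge c_1+\xi(N-L)-\frac{(s+t)^2}{2L}+\frac{(s-t)^2}{2N}-o(1)\\
&=c_1+N\big(\Sigma(\bar h)-\Sigma(\hat h)\big)-\frac{(uL-s-t)^2}{2L}-o(1).
\end{align*}
The second term is nonnegative by \eqref{eq:range}, and the third is $O(1/N)$. This
proves \eqref{eq:lower}. Equivalently, $\mu_N^{aN,bN}(A=\emptyset)\le e^{-cn}$.

\section{Proof of the estimates \eqref{eq:young} and \eqref{eq:GD}}

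\subsection{Young's relation}

Let $|s-aN|\le c_0N$, and write $E$ for expectation under $\mu_N^{s,0}$. We know the
effect of adding or deleting a layer from Lemma \ref{lem:ratio}. We now perform the
same operations in the region where the field is not pinned.

Put $k=\lfloor s/2u\rfloor$, and let $\mathcal B$ be the event that $A$ does not
meet $\{x_1<k\}$. Its complement has negligible probability by Proposition
\ref{prop:rough}. Let $\eta$ be the field on layer $k$. By \eqref{eq:glue} and Lemma
\ref{lem:ratio},
\begin{equation}\label{eq:insert}
E\Big[\frac{Z^0_{k\pm1}(s,\eta)}{Z^0_k(s,\eta)};\mathcal B\Big]
\le\frac{Z_{N\pm1}(s,0)}{Z_N(s,0)}\le2e^{\pm nq_N}.
\end{equation}
Let $X=s-n^{-1}\sum_y\eta_y$, and let $\hat\eta_\bp$ be the coefficients of $\eta$ in
a real orthonormal eigenbasis of the Laplacian on $\T$. Then
\[
Z_k^0(s,\eta)=Z_k^0\exp\Big(-\frac{nX^2}{2k}
-\frac12\sum_{\bp\ne0}\chi_k(\bp)\hat\eta_\bp^2\Big),\qquad
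\chi_k=1-\frac{\sinh(k-1)\omega}{\sinh k\omega}.
\]
For $\bp\ne0$ we have $\omega\ge c/N$. Since $k\ge cN$,
\[
0\le\chi_k-\chi_{k+1}=\frac{\sinh^2\omega}{\sinh k\omega\,\sinh(k+1)\omega}
\le C\omega^2e^{-cN\omega},
\]
and likewise for $\chi_{k-1}-\chi_k$. Apply \eqref{eq:IR} with $\theta$ a small
multiple of the gradient of an eigenfunction on layer $k$. This gives
$E\hat\eta_\bp^2\le C\omega_\bp^{-2}$. Moreover
$\sum_\bp e^{-cN\omega_\bp}\le C$, and \eqref{eq:Z0} gives
$\log(Z^0_{k\pm1}/Z_k^0)=\pm nq_N^0+O(1)$. Hence there is a random variable $Y\ge0$
with $EY\le C$ such that
\[
\log\frac{Z^0_{k\pm1}(s,\eta)}{Z^0_k(s,\eta)}
\ge\pm n\Big(q_N^0+\frac{X^2}{2k(k\pm1)}\Big)-Y .
\]
Using $z_+\le e^z$ in \eqref{eq:insert}, we find for both signs
\[
E\Big[\Big(\pm\Big(\frac{X^2}{2k(k\pm1)}-q_N+q_N^0\Big)\Big)_+;\mathcal B\Big]
\le\frac Cn\le\frac CN .
\]
Since $q_N-q_N^0=u^2/2+O(1/N)$, this gives $E[|X^2-u^2k^2|;\mathcal B]\le CN$.
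Therefore $E[\,||X|-uk|\,;\mathcal B]\le C$. Given $A$, the variable $X$ is Gaussian
with nonnegative mean and variance at most $k/n\le1$, so $EX_-\le1$. It follows that
$E[X;\mathcal B]=uk+O(1)$.

Finally, let $\bar m_A(j)$ be the average of $m_A$ over layer $j$. Then
\[
-\frac1n\frac\partial{\partial s}\log Z_N(s,0)=E\big[s-\bar m_A(1)\big].
\]
On $\mathcal B$ the function $\bar m_A$ is affine on $[0,k]$, so
$s-\bar m_A(1)=E[X\mid A]/k$. Off $\mathcal B$ this quantity lies in $[0,s]$. This
proves \eqref{eq:young}.

\subsection{Gaussian domination}

From now on $s=aN$, and $P$ and $E$ refer to $\mu_N^{s,0}$. A \emph{staircase} is a
set
\[
U=\{(j,y):0\le j\le k_y\}\qquad\text{with }1\le k_y<N ,
\]
and we put $U^\circ=\{(j,y):0<j<k_y\}$. Let
$\cE_U(f,f')=\sum_e\nabla_ef\,\nabla_ef'$, summed over the bonds with both ends in
$U$. For $x\in U$, let $\Gamma_U(x,\cdot)$ be the function vanishing on layer $0$ such
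that $\cE_U(\Gamma_U(x,\cdot),f)=f(x)$ for all $f$ vanishing on layer $0$. Then
\[
0\le\Gamma_U(x,\cdot)\le\Gamma_U(x,x)=\max_f\frac{f(x)^2}{\cE_U(f,f)},
\]
and the right side is the effective resistance in $U$ from $x$ to layer $0$. The choice
$f(z)=z_1$ gives
\begin{equation}\label{eq:flux}
\sum_y\Gamma_U\big(x,(k_y,y)\big)=x_1 .
\end{equation}

If $k_y=k$ for all $y$, we write $U_k$ and $\Gamma_k$. Let $x^*$ be the mirror image of
$x$ in the plane $\{x_1=k+\frac12\}$. Then
$\Gamma_k(x,x)=G^{(2k+1)}(x,x)+G^{(2k+1)}(x,x^*)$. With $r=k-x_1$, \eqref{eq:green}
gives
\begin{equation}\label{eq:Gamma}
\Gamma_k(x,x)\le\begin{cases}
g+G(0,(2r+1)e_1)+CN^{-1}\log N,&d\ge3,\\[1mm]
\frac1\pi\log N-\frac1{2\pi}\log(1+r)+C,&d=2 .
\end{cases}
\end{equation}

\begin{proposition}\label{prop:GD}
{\rm(1)} The bound \eqref{eq:GD} holds for every staircase $U$ and every $J:U\to\R$
with $\|\Gamma_UJ\|_\infty\le c_0N$.\\
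{\rm(2)} If $0<x_1=k<N$ and $0\le\lambda\Gamma_k(x,x)\le c_0N$, then
\[
E\,e^{-\lambda(\phi_x-\phi^*(x))}\le
\exp\Big(\frac{\lambda^2}2\Gamma_k(x,x)+C\lambda\Big).
\]
\end{proposition}

\begin{proof}
(1) Put $f=\Gamma_UJ$. Let $\theta=\nabla f$ on the bonds of $U$ and $\theta=0$ on all
other bonds. Since $\langle J,\phi-s\rangle=\cE_U(f,\phi)$,
\[
-H(\phi)+\langle J,\phi-s\rangle
=-\frac12\sum_e(\nabla_e\phi-\theta_e)^2+\frac12\langle J,\Gamma_UJ\rangle .
\]
We apply Lemma \ref{lem:chess}. The measure $\rho_y$ contains the shifted bonds along
column $y$, the boundary values, and the reference measures, with the atoms at
$j<k_y$ removed.

Put $F_y=f(k_y,y)$ and $w_y(j)=F_y-f(j\wedge k_y,y)$. In $\cZ(\rho_y)$ substitute
$\phi'_z=\phi_z+w_y(z_1)$. This removes the shifts and leaves the bonds in the periodic
directions unchanged. The boundary values become $s+F_y$ and $0$. The remaining atoms
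stay at height $0$, because $w_y(j)=0$ for $j\ge k_y$. Hence
\begin{equation}\label{eq:onecolumn}
\cZ(\rho_y)\le Z_N(s+F_y,0).
\end{equation}
By \eqref{eq:young}, we obtain
\begin{align*}
E\big[e^{\langle J,\phi-s\rangle};A\cap U^\circ=\emptyset\big]
&\le e^{\frac12\langle J,\Gamma_UJ\rangle}
\prod_y\Big(\frac{Z_N(s+F_y,0)}{Z_N(s,0)}\Big)^{1/n}\\
&\le\exp\Big(\frac12\langle J,\Gamma_UJ\rangle-u\sum_yF_y+\frac CN\sum_y|F_y|\Big).
\end{align*}
By \eqref{eq:flux}, $\sum_yF_y=\sum_xJ(x)x_1$ and $\sum_y|F_y|\le N\|J\|_1$. This
proves (1).

(2) We first check that $\gamma=\Gamma_k(x,\cdot)$ is nondecreasing along each column.
Extend it by $\gamma(-1,y)=-\gamma(1,y)$ and $\gamma(k+1,y)=\gamma(k,y)$. Then
$-\Delta\gamma=1_{\{x\}}$ on the layers $0,\dots,k$. So
$v(j,y)=\gamma(j+1,y)-\gamma(j,y)$ is superharmonic on the layers $0,\dots,k-1$, with
$v(-1,\cdot)=v(0,\cdot)$ and $v(k,\cdot)=0$. The minimum principle gives $v\ge0$.

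Now repeat the proof of (1) with $U=U_k$ and $J=-\lambda1_{\{x\}}$, keeping all atoms.
After the substitution they lie at heights $w_y(j)\le0$, while the boundary values are
nonnegative. Expand as in \eqref{eq:expand}. For each pinned set, the positive part of
the conditional mean vanishes on that set, has the same boundary values, and has no
larger energy. So moving the atoms to height $0$ can only increase each term. Thus
\eqref{eq:onecolumn} still holds, and the rest of the proof is unchanged.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We continue to work under $P=\mu_N^{aN,0}$, and return to $\mu_N^{aN,bN}$ in Section
\ref{sec:end}. Put
\[
\hat\phi=(\phi^*)_+,\qquad W=\phi-\hat\phi,\qquad\ell=\log N,\qquad
k_0=\lfloor s/u\rfloor,\qquad k=k_0-\lceil\ell^2\rceil .
\]
Our aim is to prove that
\begin{equation}\label{eq:max}
P\Big(\max_x|W_x|\le M_N+Ce_N\Big)\to1 .
\end{equation}
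Apply Proposition \ref{prop:GD}(2) with $\lambda$ a small multiple of
$(k_0-x_1)/\sigma_N^2$. By \eqref{eq:Gamma},
\begin{equation}\label{eq:pin}
P(x\in A)\le C\exp\big(-c(k_0-x_1)^2/\sigma_N^2\big),\qquad x_1\le k_0 .
\end{equation}
In particular, the event $\Omega_0=\{A\cap U_k^\circ=\emptyset\}$ has probability
tending to one.

\subsection{The case $d\ge3$}

Proposition \ref{prop:GD}(2) controls downward deviations. For upward deviations near
the contact line, we forbid pinning in a wide cone, which costs only a constant factor.

\begin{lemma}\label{lem:cone}
For every $\gamma>0$ there is $C_\gamma$ such that, for all $z\in D_N$ and
$0\le\lambda\le\sqrt N$,
\[
E\,e^{\lambda(m_A(z)-\hat\phi(z))}\le C_\gamma e^{\gamma\lambda^2+C\lambda}.
\]
\end{lemma}

\begin{proof}
First consider a site $x=(k_0,y_0)$. Take a large integer $r$, then a small $\kappa>0$,
and put $K=k_0+r$. Let $U$ be the staircase with
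$k_y=K-\lfloor\kappa|y-y_0|\rfloor$, where $|\cdot|$ is the graph distance on $\T$.

Let $f$ be a function on $U$ vanishing on layer $0$, extended by $0$ to negative layers.
For $\vartheta\in[0,1)$ define a function on $U_K$ by
\[
f_\vartheta(j,y)=f\big(j-\lfloor\kappa|y-y_0|+\vartheta\rfloor,\,y\big).
\]
Then $f_\vartheta(x)=f(x)$. Two adjacent columns are shifted by different amounts only
for $\vartheta$ in a set of measure at most $\kappa$. In that case, each gradient of
$f_\vartheta$ between them is a sum of two gradients of $f$ in $U$. Hence
$\int_0^1\cE_{U_K}(f_\vartheta,f_\vartheta)\,d\vartheta\le(1+C\kappa)\cE_U(f,f)$. By
\eqref{eq:Gamma}, for suitable $r$ and $\kappa$,
\[
\Gamma_U(x,x)\le(1+C\kappa)\Gamma_K(x,x)\le g+\gamma .
\]
Let $\mathcal B=\{A\cap U^\circ=\emptyset\}$. For small $\kappa$, the set $U^\circ$
contains the cube of radius $r-1$ around $x$. So we can also arrange that
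$G_A(x,x)\ge g-\gamma$ on $\mathcal B$. Conditioning on $A$ and using \eqref{eq:GD} and
$\phi^*(x)\le u$, we get
\[
E[e^{\lambda m_A(x)};\mathcal B]\le e^{-\lambda^2(g-\gamma)/2}
E[e^{\lambda\phi_x};\mathcal B]\le e^{\gamma\lambda^2+C\lambda}.
\]
By \eqref{eq:pin}, $\sum_{z\in U^\circ}P(z\in A)\le C_\gamma$. Conditioning on the
neighbors of $z$ shows that $P(z\notin A)\ge c$ for every $z$. Lemma \ref{lem:FKG}(2)
therefore gives $P(\mathcal B)\ge\prod_{z\in U^\circ}P(z\notin A)\ge1/C_\gamma$. Both
$1_{\mathcal B}$ and $m_A(x)$ are decreasing in $A$. The same lemma thus gives
\[
E\,e^{\lambda m_A(x)}\le E[e^{\lambda m_A(x)}\mid\mathcal B]
\le C_\gamma e^{\gamma\lambda^2+C\lambda}.
\]

For general $z$, let $\mathsf H(z,x)$ be the probability that a simple random walk from
$z$ first hits the layers $0,k_0,N$ at $x$. Since $m_A$ is subharmonic and $s/k_0\ge u$,
\[
m_A(z)\le\hat\phi(z)+\sum_{x:\,x_1=k_0}\mathsf H(z,x)\,m_A(x).
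\]
Jensen's inequality completes the proof.
\end{proof}

By \eqref{eq:green}, $G_A(z,z)\le g+C\ell/N$. So there is $g'<dg/(d-1)$ such that, for
all $z$ and $0\le\lambda\le\sqrt N$,
\begin{equation}\label{eq:mgf}
E\,e^{\lambda W_z}\le C_\gamma e^{(g+3\gamma)\lambda^2/2+C\lambda},\qquad
E\,e^{-\lambda W_z}\le e^{g'\lambda^2/2+C\lambda}.
\end{equation}
The first bound comes from Lemma \ref{lem:cone}. For $z_1\le k_0$, the second comes from
Proposition \ref{prop:GD}(2), \eqref{eq:Gamma} and Lemma \ref{lem:g}. For $z_1>k_0$ it
follows from $m_A\ge0$. In particular,
\begin{equation}\label{eq:tail}
P(|W_z|\ge r)\le Ce^{-c(r^2\wedge N)}.
\end{equation}

We now prove \eqref{eq:max} by Chernoff's bound and a union bound. Note that
$e^{-M_N^2/2g}=N^{-d}$, and therefore
\begin{equation}\label{eq:union}
N^d\exp\Big(-\frac{(M_N+1)^2}{2(g+C\ell^{-2})}\Big)\to0 .
\end{equation}
This handles the following three cases.
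\begin{itemize}
\item Both signs for $z_1\le k-\ell^2$. On $\Omega_0$ we use \eqref{eq:GD} with $U=U_k$,
and $\Gamma_k(z,z)\le g+C\ell^{-2}$.
\item Both signs for $z_1\ge k_0+3N^{3/4}$. The set $A$ is regular with high probability,
and then $0\le m_A(z)\le1$ by Lemma \ref{lem:screen}.
\item Downward deviations for all $z_1>k_0$, since $m_A\ge0$.
\end{itemize}
There remain upward deviations at $O(N^{d-1/4})$ sites and downward deviations at
$O(N^{d-1}\ell^2)$ sites. By \eqref{eq:mgf}, the probability that one of them exceeds
$M_N+C$ is at most
\[
C_\gamma N^{d-1/4-dg/(g+3\gamma)}+C\ell^2N^{d-1-dg/g'} .
\]
This tends to $0$ if $\gamma$ is small, which proves \eqref{eq:max} for $d\ge3$.

\subsection{The case $d=2$}

Fix $\lambda=\sqrt{2\pi}$, so that $e^{\lambda M_N}=N^2$. By Markov's inequality, it is
enough to find an event $\Omega\subset\Omega_0$ with $P(\Omega)\to1$ and
\begin{equation}\label{eq:goal2}
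E\big[\max_xe^{\lambda|W_x|};\Omega\big]\le N^2\ell^C .
\end{equation}

\noindent\textbf{Step 1: the sites with $x_1\le k-2$.}
Conditionally on $\Omega_0$, we have $W=Y+\psi$ on $U_k$. Here $Y$ is the harmonic
extension of the values of $W$ on the layers $0$ and $k$, and $\psi$ is an independent
centered Gaussian field with covariance $G^{(k)}$. If $z_1=k-r$ with $r\ge1$, then
\[
G^{(k)}(z,z)\le\frac rN+\frac1N\sum_{\bp\ne0}\frac{1-e^{-2r\omega_\bp}}{2\sinh\omega_\bp}
\le\frac1{2\pi}\log r+C .
\]
For $r\le k/2$, (P1) gives the matching lower bound $\frac1{2\pi}\log r-C$. Divide
\eqref{eq:GD} by $Ee^{\lambda\psi_z}$ and use \eqref{eq:Gamma}. For such $r$ we obtain
\begin{equation}\label{eq:Y}
E[e^{\pm\lambda Y_z};\Omega_0]
\le C\exp\Big(\frac{\lambda^2}{2\pi}\log\frac Nr\Big)=\frac{CN}r .
\end{equation}

For $r=1,2,4,\dots$ with $r\le k/2$, divide the strip $\{2r\le k-x_1<4r\}$ into at most
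$CN/r$ blocks $Q$ of at most $r$ consecutive columns. Let $\mathsf H(x,\cdot)$ be the
hitting distribution of layer $k-r$ for the walk from $x$ killed on layer $0$. Since
$Y=0$ on layer $0$, Jensen's inequality gives
\[
e^{\pm\lambda Y_x}\le1+\sum_z\mathsf H(x,z)e^{\pm\lambda Y_z}.
\]
By (P3), $\sum_z\max_{x\in Q}\mathsf H(x,z)\le C$. So \eqref{eq:Y} yields
$E[\max_Qe^{\pm\lambda Y};\Omega_0]\le CN/r$. Moreover,
\[
E\max_Qe^{\pm\lambda\psi}
\le\Big(\sum_{x\in Q}e^{2\lambda^2G^{(k)}(x,x)}\Big)^{1/2}\le Cr^2 .
\]
By independence, each strip contributes at most $C(N/r)^2r^2=CN^2$ to \eqref{eq:goal2}.
There are $O(\ell)$ strips.

\medskip\noindent\textbf{Step 2: the event $\Omega$ and the sites with $x_1\ge k+\ell^7$.}
For $x_1=k-1$, Jensen's inequality and \eqref{eq:GD} give
$E[e^{m_A(x)};\Omega_0]\le e^{C\ell^2}$. By the maximum principle, with probability
tending to one,
\begin{equation}\label{eq:mA}
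m_A\le C\ell^2\quad\text{on }\{x_1\ge k-1\}.
\end{equation}
Since $G_A(x,x)\le C\ell$, also $|\phi|\le C\ell^2$ there with probability tending to one.

Let $Q\subset\{k\le x_1<N\}$ be a square of side $r=\lceil\ell^5\rceil$, with boundary
values $\eta$ bounded by $C\ell^2$. Then $Z_Q^0(\eta)\le Z_Q^0$. The field with boundary
condition $0$ is centered, so Jensen's inequality gives
$Z_Q(\eta)\ge e^{-Cr\ell^4}Z_Q$. By Lemma \ref{lem:Z}, the conditional probability of
$A\cap Q=\emptyset$ is
\[
Z_Q^0(\eta)/Z_Q(\eta)\le\exp(-\xi r^2+Cr\ell^4)\le e^{-c\ell^{10}}.
\]
Let $\Omega$ be the event that $\Omega_0$ and \eqref{eq:mA} hold and that all these
squares meet $A$. It depends only on $A$, and $P(\Omega)\to1$.

On $\Omega$, (P2) has two consequences. First,
\begin{equation}\label{eq:GA}
G_A(x,x)\le C\log\ell\quad\text{for }x_1\ge k-1 .
\end{equation}
Second, a walk started in $\{x_1\ge k+\ell^7\}$ reaches layer $k$ before hitting $A$ or
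layer $N$ with probability at most $\exp(-c\ell^2/\log\ell)$. So $m_A\le1$ on this region.
Each of its sites therefore satisfies $E[e^{\lambda|W_x|};\Omega]\le\ell^C$, as required.

\medskip\noindent\textbf{Step 3: the sites with $k-1\le x_1\le k+\ell^7$.}
There are $O(N\ell^7)$ such sites, so it suffices to prove
\begin{equation}\label{eq:layer}
E[e^{\pm\lambda W_x};\Omega]\le N\ell^C .
\end{equation}
For the minus sign, use Proposition \ref{prop:GD}(2) and \eqref{eq:Gamma} if
$x_1\le k_0$. Otherwise use $m_A\ge0$ and \eqref{eq:GA}.

For the plus sign, let $\mathcal I$ be the set of columns within distance $\ell^9$ of $x$.
For $k-1\le j\le x_1$, let $V_j$ be the staircase with $k_y=j$ for $y\in\mathcal I$ and
$k_y=k$ otherwise. It contains $U_{k-1}$. By (P2), \eqref{eq:Gamma} and the triangle
inequality for effective resistance,
\[
\Gamma_{V_j}(x',x')\le\frac1\pi\log N+C\log\ell
\qquad\text{for }x'\in\{j\}\times\mathcal I .
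\]
Since $W_x\le\phi_x-\phi^*(x)$, the bound \eqref{eq:GD} shows that the event
$\{A\cap V_{x_1}^\circ=\emptyset\}$ contributes at most $N\ell^C$ to \eqref{eq:layer}.

On the rest of $\Omega$, choose a pinned site $z=(j,y)$ with $y\in\mathcal I$ and $j$
minimal. Then $k\le j<x_1$, and the event
\[
\Omega_z=\Omega\cap\{z\in A,\ A\cap V_j^\circ=\emptyset\}
\]
occurs. By (P3), the walk from $x$ first hits layer $j$ outside $\mathcal I$ with
probability at most $C\ell^{-2}$. Subharmonicity and \eqref{eq:mA} give
\[
m_A(x)\le C+\max_{x'\in\{j\}\times\mathcal I}m_A(x')\quad\text{on }\Omega_z .
\]
For each such $x'$, apply \eqref{eq:GD} in $V_j$ with
$J=\lambda(1_{\{x'\}}-1_{\{z\}})$. Here $\langle J,\phi^*\rangle=0$, and
$\langle J,\Gamma_{V_j}J\rangle\le C\log\ell$ by (P2). Since $\phi_z=0$ on $\Omega_z$,
\[
E[e^{\lambda m_A(x')};\Omega_z]
\le E\big[e^{\lambda(\phi_{x'}-\phi_z)};A\cap V_j^\circ=\emptyset\big]\le\ell^C .
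\]
There are at most $\ell^C$ pairs $(x',z)$. Summing over them and using \eqref{eq:GA}, we
see that the events $\Omega_z$ contribute at most $\ell^C$ to \eqref{eq:layer}. This
proves \eqref{eq:layer}, hence \eqref{eq:goal2}, and so \eqref{eq:max} for $d=2$.

\subsection{Completion of the proof}\label{sec:end}

\noindent\textbf{The $L^p$ bound under $P$.}
Let $\Omega_1$ be the event that $\Omega_0$ holds, $A$ is regular and
$\max|W|\le2M_N$. Then $P(\Omega_1)\to1$. We have
$E[|W_x|^p;\Omega_1]\le C_p\sigma_N^p$ in two regions. For $x_1\le k$ this follows from
\eqref{eq:GD} with $J=\pm\sigma_N^{-1}1_{\{x\}}$. For $x_1\ge k_0+3N^{3/4}$ it follows
from Lemma \ref{lem:screen} and \eqref{eq:green}. The other sites form a fraction
$O(N^{-1/4})$ of $D_N$. Therefore
\begin{equation}\label{eq:Lp}
E\Big[N^{-d}\sum_x|W_x|^p;\Omega_1\Big]\le C_p\sigma_N^p .
\end{equation}

\medskip\noindent\textbf{Upper bounds.}
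Let $t=bN$. The triple $(N,s,t)$ is admissible, and $\mu_N^{s,t}(A=\emptyset)$ is
negligible by \eqref{eq:lower}. Let $j_*$ be the midpoint of $[s/u,N-t/u]$. On
$\{x_1\le j_*\}$ we have $N\hat h(x/N)=\hat\phi(x)$.

By Proposition \ref{prop:rough} and Lemma \ref{lem:screen}, we can couple $\mu_N^{s,t}$
and $\mu_N^{s,-t}$ so that, outside a negligible event, they have the same regular pinned
set and the same centered Gaussian part. The two fields then differ by $2t\beta_A\le1$ on
$\{x_1\le j_*\}$. On the other hand, Lemma \ref{lem:FKG} gives the stochastic ordering
\[
\mu_N^{s,-t}\le P\le\mu_N^{s,t}.
\]
So, under $\mu_N^{s,t}$ and on $\{x_1\le j_*\}$, the field $(\phi-\hat\phi)_-$ is
stochastically dominated by the field $W_-$ under $P$. Likewise $(\phi-\hat\phi)_+$ is
dominated by $W_++1$, outside a negligible event.

Thus \eqref{eq:max}, \eqref{eq:tail} and the tightness implied by \eqref{eq:Lp} carry over
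to this part of the cylinder. The other part is treated by exchanging $a$ and $b$. Finally,
$N\hat h$ varies by at most $u$ on each cell. This proves (3) and the upper bounds in (1)
and (2).

\medskip\noindent\textbf{Lower bounds.}
Let $Q$ be a cube of side $r=\lfloor s/2u\rfloor$ in $\{1\le x_1\le r\}$. Under
$\mu_N^{s,t}$ the set $A$ is regular with high probability, and then $A\cap Q=\emptyset$.
Condition on the latter event and on the field outside $Q$. On $Q$, the field
$\phi-\hat\phi$ is then a fixed function plus a free field $\psi$ with boundary condition
$0$. By Anderson's inequality \cite{An}, every norm of $(\phi-\hat\phi)|_Q$ stochastically
dominates the same norm of $\psi$. As $\hat h$ is affine on the cells of $Q$, the lattice
norms on $Q$ bound the corresponding norms on $D$ from below.

In our normalization, the known asymptotics of the maximum read
\[
\max_Q\psi=\begin{cases}
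\sqrt{2dg\log r}+o(1),&d\ge3,\\[1mm]
\sqrt{2/\pi}\,\big(\log r-\frac38\log\log r\big)+O(1),&d=2,
\end{cases}
\]
with errors in probability; see \cite[Theorem 2]{CCH} and \cite{BZ} respectively. Since
$r\asymp N$, this gives the lower bound in (1).

Finally, $\sum_{x\in Q}|\psi_x|$ has mean at least $c\sigma_NN^d$. By the Gaussian
Poincar\'e inequality, its variance is at most
\[
\sum_{x,x'\in Q}\operatorname{cov}(\psi_x,\psi_{x'})\le CN^{d+2}=o(\sigma_N^2N^{2d}).
\]
Hence $\|h^N-\hat h\|_{L^p(D)}\ge\|h^N-\hat h\|_{L^1(D)}\ge c\sigma_N/N$ with probability
tending to one. The proof of Theorem \ref{thm:main} is complete.

\end{document}
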